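\documentclass[preprint,12pt]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\emp}{\emptyset}
\newcommand{\Sig}{\Sigma}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\qedb}{\hfill$\blacksquare$}

\newtheorem{proposition}{Proposition}
\newtheorem{example}{Example}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}

\begin{document}
\begin{frontmatter}

\title{The Number of Atoms over a Fixed Alphabet}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that, for $n,\alpha\ge 2$, some regular language over six letters has
exactly $n$ left quotients and $\alpha$ atoms if and only if $n\le 2^\alpha$ and
$\alpha\le 2^n$. The number of atoms is the state complexity of the reverse
language, so reversal has no ``magic numbers'' over a fixed alphabet. The best
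earlier construction, due to \v{S}ebej, needs $2n-2$ letters. We prescribe which
intersections of complemented and uncomplemented quotients are empty, and build
an automaton whose atoms are exactly the remaining intersections. We also prove
that two letters suffice whenever $n\le\alpha\le 2^{n/6-5}$.
\end{abstract}

\begin{keyword}
atoms \sep left quotients \sep magic numbers \sep reversal \sep state complexity
\end{keyword}

\end{frontmatter}

\section{Introduction}

Atoms of regular languages were introduced by Brzozowski and Tamm~\cite{BrTa14}.
They are the non-empty intersections in which each left quotient of the language
occurs either complemented or uncomplemented. Atoms are the states of the
\'atomaton, whose reverse is the minimal deterministic finite automaton (DFA) of
the reverse language. Their number is therefore the state complexity of the
reverse. It is also the size of the intermediate DFA in Brzozowski's
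minimization by double reversal~\cite{Brz63}.

A language with $n$ quotients has between $\log_2 n$ and $2^n$ atoms, and the
upper bound has long been known to be tight~\cite{Lei81,Mir66,SWY04}. Which of
the values in between occur? Questions of this kind go back to Iwama,
Kambayashi and Takaki~\cite{IKT00}, who considered the determinization of
nondeterministic finite automata (NFAs). A value that does not occur is called
\emph{magic}. For determinization, magic numbers were ruled out over four
letters by Jir\'asek, Jir\'askov\'a and Szabari~\cite{JJS08}, and over three by
Jir\'askov\'a~\cite{Jir11}. These theorems do not apply to reversal, where the
NFA must be the reverse of a DFA.

For reversal, Jir\'askov\'a~\cite{Jir08} obtained the whole range with an
alphabet of exponential size. \v{S}ebej~\cite{Seb13} reduced the alphabet to
$2n-2$ letters, and gave partial results for two letters. To our knowledge, it
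has remained open whether any fixed alphabet gives the whole range.

We prove that six letters do, for every $n\ge2$. We use the description of atoms
as sets of states from~\cite{BrTa14} in both directions. First we choose the
intersections that are to be empty, and design a DFA for that choice; this gives
the values close to $2^n$. Then we use the fact that two quotients differ by a
union of atoms to add any number of quotients together with equally many atoms.

We also show that, over two letters, there is no magic number between $n$ and
$2^{n/6-5}$. We know of no earlier interval of superpolynomial length for this
case. We do not decide whether fewer than six letters give the whole range.

Section~\ref{sec:prelim} fixes the notation and recalls what we need about
atoms. In Section~\ref{sec:finite}, we count the quotients and atoms of a
language that has been changed on finitely many words. Languages with more than
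$2^{n-1}$ atoms are constructed in Section~\ref{sec:many}. The results for six
and two letters are proved in Section~\ref{sec:range}, and
Section~\ref{sec:conc} lists what remains open.

\section{Quotients, Atoms and Orbits}
\label{sec:prelim}

Let $\Sig$ be a finite alphabet. We write $w^R$ and $L^R$ for the reverses of a
word and a language, and $\sd$ for symmetric difference. The \emph{quotient} of
$L\subseteq\Sig^*$ by $w$ is $w^{-1}L=\{x\mid wx\in L\}$. If
$K_1,\dots,K_n$ are the quotients of $L$, an \emph{atom} of $L$ is a non-empty
intersection $\widetilde{K_1}\cap\dots\cap\widetilde{K_n}$, where each
$\widetilde{K_i}$ is $K_i$ or its complement. The atoms partition $\Sig^*$, and
every quotient is a union of atoms.

All DFAs $\cD=(Q,\Sig,\delta,q_0,F)$ are complete. The \emph{right language} of
a state $r$ is $K_r=\{w\mid\delta(r,w)\in F\}$. We let letters act on subsets of
$Q$ by
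\[
S\sigma=\{r\in Q\mid \delta(r,\sigma)\in S\},
\]
and words act letter by letter, from left to right. A set of the form $Sw$ is
\emph{reachable} from $S$. The \emph{orbit} of $\cD$ is the family of sets
reachable from $F$.

\begin{proposition}[\cite{BrTa14}]
\label{prop:orbit}
Let $\cD$ be a DFA for $L$ with $n$ states, none of them unreachable.\\
1. The map sending an atom $A$ to $\{r\mid A\subseteq K_r\}$ is a bijection from
the atoms of $L$ onto the orbit. The atom containing $w$ is sent to $Fw^R$.\\
2. The orbit, with initial state $F$ and transitions $S\mapsto S\sigma$, is the
minimal DFA of $L^R$. Its final states are the sets containing $q_0$.
\end{proposition}

By Part~1, two states are equivalent if and only if no set of the orbit contains
exactly one of them. In particular, $\cD$ is minimal if its orbit has more than
$2^{n-1}$ sets. By Part~2, if $L$ has $n$ quotients and $\alpha$ atoms, then
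$L^R$ has $\alpha$ quotients and $n$ atoms. Hence $\alpha\le2^n$ and
$n\le2^\alpha$. If $n=1$ or $\alpha=1$, then $L$ is $\emp$ or $\Sig^*$, and
$n=\alpha=1$.

It is convenient to think of a set $S$ as giving each state a \emph{bit}, which
is $1$ if the state is in $S$ and $0$ otherwise. If $\delta(r,\sigma)=r'$, then
the bit of $r$ in $S\sigma$ is the bit of $r'$ in $S$, and we say that $\sigma$
performs the assignment $r\gets r'$. We define a letter by listing its
assignments. They are simultaneous, and a state that is not assigned to keeps
its bit.

\section{Recurrent Languages and Finite Changes}
\label{sec:finite}

Adding a path of new states is a standard way to shift a value in work on magic
numbers. Here we must control a language and its reverse at the same time.

\begin{definition}
A regular language $L$ is \emph{recurrent} if the initial states of the minimal
DFAs of $L$ and $L^R$ both lie on cycles.
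\end{definition}

Clearly $L$ is recurrent if and only if $L^R$ is. If some letter permutes the
states of the minimal DFA of $L$, then a positive power of that letter fixes
both $q_0$ and $F$, and so $L$ is recurrent.

\begin{lemma}
\label{lem:finite}
Let $L$ be a recurrent language with $n$ quotients, and let $W$ be finite. Then
$L\sd W$ has $n+t$ quotients, where $t$ is the number of distinct pairs
$(x^{-1}L,x^{-1}W)$ with $x^{-1}W\neq\emp$.
\end{lemma}
\begin{proof}
There is a non-empty word $w$ with $Fw=F$. By Proposition~\ref{prop:orbit}, the
words $x$ and $xw^R$ always lie in the same atom, so every atom is infinite.
The symmetric difference of two distinct quotients of $L$ is a non-empty union
of atoms, and hence is infinite too.

Now $x^{-1}(L\sd W)=x^{-1}L\sd x^{-1}W$, and $x^{-1}W$ is finite. Thus this
quotient determines the pair $(x^{-1}L,x^{-1}W)$, and it is enough to count
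pairs. Since $q_0$ lies on a cycle, each quotient of $L$ equals $x^{-1}L$ for
arbitrarily long words $x$. So there are exactly $n$ pairs whose second
component is empty.
\end{proof}

\begin{corollary}
\label{cor:pad}
Let $L$ be recurrent, with $n$ quotients and $\alpha$ atoms. For each $t\ge0$,
some language over the same alphabet has $n+t$ quotients and $\alpha+t$ atoms.
\end{corollary}
\begin{proof}
For $t\ge1$, take $L\sd\{w\}$, where $|w|=t-1$. The $t$ prefixes of $w$ give $t$
distinct pairs. Apply Lemma~\ref{lem:finite} to $L$ and $\{w\}$, and then to
$L^R$ and $\{w^R\}$.
\end{proof}

\section{Languages with Many Atoms}
\label{sec:many}

\subsection{Introduction and Motivation}

Corollary~\ref{cor:pad} reduces our problem to values above $2^{n-1}$. There no
state can be spared: a DFA with a sink, for example, has at most $2^{n-1}$
atoms. We shall construct automata of the following kind.

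\begin{definition}
A \emph{base DFA} is a strongly connected DFA over $\{a,b,c,d,e,f\}$ in which
$a$ permutes the states, $F\neq\emp$, and the orbit contains $\emp$.
\end{definition}

\begin{theorem}
\label{thm:base}
Suppose that $(n,\alpha)=(2,3)$, or that $n\ge2$ and
$2^{n-1}+2\le\alpha\le2^n$. Then there is a base DFA with $n$ states whose orbit
has $\alpha$ sets.
\end{theorem}

Such a DFA is minimal, and its language is recurrent. We call $D=2^n-\alpha$ the
\emph{deficit}; it is the number of intersections of quotients that must be
empty.

The idea is to order the states and to classify sets by the first state whose
bit differs from a reference bit. The class sizes are powers of two, so the
binary expansion of $D$ suggests which classes to leave out. Our letters,
however, can step over a missing class only if the next class is present. We
therefore use two kinds of sets, one twice as numerous as the other, and cut the
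expansion into the words $0$, $10$ and $11$. A word $10$ removes a class of the
first kind, and a word $11$ removes a class of each kind. No two consecutive
classes are then removed.

\subsection{Small Deficits}

Three values are best handled separately, by a variant of the usual witnesses
for the bound $2^n$ (see~\cite{SWY04}).

\begin{proposition}
\label{prop:small}
Theorem~\ref{thm:base} holds if $D\le2$.
\end{proposition}
\begin{proof}
Let $Q=R\cup\{z\}$, where $|R|=n-1$, and fix $y\in R$. Let $a$ and $b$ generate
all permutations of $R$ and fix $z$. Let $c$ perform $z\gets y$, and let $d$
perform $y\gets z$. The letter $e$ exchanges $y$ and $z$ if $D=0$, and is the
identity otherwise; $f$ is the identity. Take $F=\{y\}$ if $D=2$, and $F=\{z\}$
otherwise. Any state may be initial, since the DFA is strongly connected.

If $n=2$, then $D\le1$. The orbit consists of $\{z\}$, $\emp$ and $Q$, together
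with $\{y\}$ if $D=0$.

Let $n\ge3$, and say that a set \emph{splits} $R$ if both bits occur in $R$.
Starting from such a set, we can give $z$ either bit and then copy that bit to
any state of $R$. By changing one bit at a time and permuting, we reach every
set that splits $R$, and also $\emp$ and $Q$. These are all the sets except
$\{z\}$ and $R$. Either $F$ or $Fd$ splits $R$, so all of them are in the orbit.
The two exceptional sets are fixed by $a$ and $b$, and are not images under $c$
or $d$. If $D=0$, both are obtained by $e$ from sets that split $R$. Thus the
orbit misses exactly $D$ sets.
\end{proof}

\subsection{Forbidden Sets and the Automaton}

In the rest of Section~\ref{sec:many} we assume that $3\le D\le 2^{n-1}-2$. Then
$m=n-3\ge1$. Write
\[
D=4E+\rho,\qquad \rho\in\{0,3,5,6\},\qquad 0\le E<2^m ,
\]
and let $2E=\sum_{j=1}^{m+1}\varepsilon_j2^{m+1-j}$ be the binary expansion of
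$2E$; thus $\varepsilon_{m+1}=0$. For $j=1,\dots,m$ in turn, put $j$ into $X$ if
$\varepsilon_j=1$ and $j-1\notin X$. Let
$Y=\{j\in X\mid\varepsilon_{j+1}=1\}$. No two elements of $X$ are consecutive.
Each digit $1$ stands either at a position of $X$ or just after a position of
$Y$, and not both. Hence
\begin{equation}
\label{eq:digits}
2E=2\sum_{j\in X}2^{m-j}+\sum_{j\in Y}2^{m-j}.
\end{equation}

Let $Q=\{p,q,u,v_1,\dots,v_m\}$. A state is \emph{marked} in a set $S$ if its
bit differs from the bit of $p$. The set $S$ has \emph{type}~2 if $u$ is marked,
type~1 if $q$ is marked and $u$ is not, and type~0 if neither is marked. The
\emph{head} of $S$ is the least $j$ such that $v_j$ is marked. If there is no
such $j$, then $S$ is \emph{headless}.

\begin{definition}
A set is \emph{forbidden} in each of the following cases, and \emph{allowed}
otherwise:\\
1. It has type 2 and its head is in $X$.\\
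2. It has type 1 and its head is in $Y$.\\
3. It has type 1 or 2, it is headless, and $\rho\neq0$.
\end{definition}

\begin{proposition}
\label{prop:count}
There are $4E$ forbidden sets if $\rho=0$, and $4E+6$ otherwise.
\end{proposition}
\begin{proof}
The bits of $p,q,u$ can be chosen in four ways for type 2, and in two ways for
type 1. Each choice has $2^{m-j}$ completions with head $j$, and one headless
completion. Now use~\eqref{eq:digits}.
\end{proof}

The \emph{blocks} $B_1,\dots,B_k$ are the maximal intervals of
$\{1,\dots,m\}\setminus X$, in increasing order. Let $s_i$ be the least element
of $B_i$, and let $x_1<\dots<x_\ell$ be the elements of $X\setminus\{1\}$. Then
$\ell\in\{k-1,k\}$, and $x_i$ is the index just after $B_i$. There is no block
only when $m=1$ and $X=\{1\}$. In that case $E=1$ and $D\le6$, so $\rho=0$.

The six letters are as follows; assignments involving an undefined $s_i$ or
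$x_i$ are omitted.
\begin{itemize}
\item[$a$:] For each block $B$, permute the states $v_j$, $j\in B$, in one cycle.
\item[$b$:] Perform $u\gets p$. Exchange $v_{j-1}$ and $v_j$ for every
$j\in X\setminus Y$ with $j\ge2$. These pairs are disjoint.
\item[$c$:] Perform $q\gets u$, $v_{s_{i+1}}\gets v_{s_i}$ for $i<k$,
$v_{x_{i+1}}\gets v_{x_i}$ for $i<\ell$, and $v_{x_1}\gets p$. Also perform
$v_{s_1}\gets p$ if $\rho=0$, and $v_{s_1}\gets v_{s_k}$ if $\rho\neq0$.
\item[$d$:] If $1\notin X$, perform $q,u\gets v_1$, and exchange $p$ and $v_m$
if $m\ge2$. If $1\in X$, perform $p\gets v_1$, together with $q,u\gets v_2$ if
$m\ge2$, or $q,u\gets p$ if $m=1$.
\item[$e$:] Perform $p,u\gets v_m$, $v_1\gets q$, and $v_j\gets v_{j-1}$ for
$j\ge2$. Unless $1\in X\setminus Y$, also perform $q\gets v_m$.
\item[$f$:] Perform $q\gets p$.
\end{itemize}
The initial state is $p$. The set $F$ of final states is $\{v_1\}$ if
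$\rho\in\{0,6\}$, $\{q\}$ if $\rho=5$, and $\{q,u\}$ if $\rho=3$. We call this
DFA $\cD_{n,\alpha}$.

\begin{example}
Let $n=9$ and $\alpha=405$. Then $m=6$ and $D=107=4\cdot26+3$. The seven digits
of $2E=52$ are cut as $0\,|\,11\,|\,0\,|\,10\,|\,0$, so $X=\{2,5\}$ and
$Y=\{2\}$. The blocks are $\{1\}$, $\{3,4\}$ and $\{6\}$. Table~\ref{tab:ex}
shows the DFA, with a right arrow at the initial state and left arrows at the
final states. There are $110$ forbidden sets. We shall see that the orbit
consists of the $402$ allowed sets and the three forbidden sets $\{q,u\}$,
$\{u\}$ and $\{q\}$. \qedb
\end{example}

\begin{table}[hbt]
\caption{DFA $\cD_{9,405}$.}
\label{tab:ex}
{\footnotesize
\[
\begin{array}{|c|c||c|c|c|c|c|c|}
\hline
 & & a & b & c & d & e & f\\ \hline
\rightarrow & p & p & p & p & v_6 & v_6 & p\\ \hline
\leftarrow & q & q & q & u & v_1 & v_6 & p\\ \hline
\leftarrow & u & u & p & u & v_1 & v_6 & u\\ \hline
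 & v_1 & v_1 & v_1 & v_6 & v_1 & q & v_1\\ \hline
 & v_2 & v_2 & v_2 & p & v_2 & v_1 & v_2\\ \hline
 & v_3 & v_4 & v_3 & v_1 & v_3 & v_2 & v_3\\ \hline
 & v_4 & v_3 & v_5 & v_4 & v_4 & v_3 & v_4\\ \hline
 & v_5 & v_5 & v_4 & v_2 & v_5 & v_4 & v_5\\ \hline
 & v_6 & v_6 & v_6 & v_3 & p & v_5 & v_6\\ \hline
\end{array}
\]}
\end{table}

\subsection{The Atoms of the Automaton}

We first describe the two letters that can change the reference bit.

\begin{lemma}
\label{lem:entry}
The following hold:\\
1. For every $S\subseteq Q$, the sets $Sd$ and $Se$ are allowed.\\
2. Every set of type 2 with $q$ marked and head $s_1$ is $Td$ for some $T$ of
type~0. If there is no block, the same holds for the headless sets of type~2
with $q$ marked.\\
3. If $1\in X\setminus Y$, every set of type 1 with head $1$ is $Te$ for some
$T$ of type~0.
\end{lemma}
\begin{proof}
Below, an equation between states means that their bits agree. The images under
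$d$ are exactly the sets satisfying
\[
\begin{array}{ll}
q=u=v_1 & \text{if } 1\notin X,\\
p=v_1 \text{ and } q=u=v_2 & \text{if } 1\in X \text{ and } m\ge2,\\
p=v_1 \text{ and } q=u & \text{if } 1\in X \text{ and } m=1.
\end{array}
\]
In the first two cases $s_1$ is $1$ and $2$, respectively. In the third there is
no block, and $\rho=0$. So the images that are not of type 0 are exactly the
sets in Part~2, and these are allowed.

The images under $e$ have type 0, unless $1\in X\setminus Y$. In that case they
are exactly the sets with $p=u$ and $q=v_1$. Those not of type 0 are the sets in
Part~3, and these are allowed.

Finally, $d$ reads neither $q$ nor $u$, and $e$ reads neither $p$ nor $u$. Hence
a preimage can always be chosen of type 0.
\end{proof}

\begin{lemma}[Closure]
\label{lem:closure}
If $S$ is allowed, then so is $S\sigma$, for every letter $\sigma$.
\end{lemma}
\begin{proof}
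Lemma~\ref{lem:entry} covers $d$ and $e$. The other letters leave the bit of $p$
unchanged, and so move marks in the same way as bits.

The letter $a$ preserves the type and the existence of a head, and changes the
head only within a block. The letter $f$ sends types 0 and 1 to type 0, and
preserves the type and head of a set of type 2.

The set $Sb$ has type 0 or 1. If it has type 1, then $S$ has type 1 or 2. Since
$Y\subseteq X$, the head of $S$, if any, is outside $Y$. The letter $b$ preserves
the existence of a head, and changes the head only within an exchanged pair
$\{j-1,j\}$. Such a pair is disjoint from $Y$, so $Sb$ is allowed.

The letter $c$ sends types 0 and 1 to type 0. Let $S$ have type 2; then so does
$Sc$. Suppose that $j\in X$ and $v_j$ is marked in $Sc$. We cannot have $j=1$,
because $v_1$ would then be unmarked in $S$ and unchanged by $c$. Nor can we
have $j=x_1$. So $j=x_{i+1}$ for some $i\ge1$, and $v_{x_i}$ is marked in $S$.
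As $S$ is allowed, its head lies in a block $B_h$ with $h\le i$. The letter $c$
leaves that mark in place or moves it to $v_{s_{h+1}}$, and
$s_{h+1}<x_{i+1}$. Thus $j$ is not the head of $Sc$. Lastly, if $\rho\neq0$,
then $S$ has a mark in some block, and $c$ permutes the states indexed by the
blocks. Hence $Sc$ is not headless.
\end{proof}

Next we show that all the allowed sets occur, beginning with type 0.

\begin{lemma}
\label{lem:zero}
Every set of type 0 is reachable from every set of type 0 other than $\emp$ and
$Q$.
\end{lemma}
\begin{proof}
Identify a set of type 0 with the cyclic string $y_0y_1\cdots y_m$, where $y_0$
is the common bit of $p,q,u$, and $y_j$ is the bit of $v_j$. Applied to any set,
the word $bfb$ gives the set of type 0 whose string consists of the bits of
$p,v_1,\dots,v_m$. The word $ef$ gives the set of type 0 whose string consists
of the bits of $q,v_1,\dots,v_m$, rotated by one place. In particular, all
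rotations of a string are available.

We claim that the operation $y_0\gets y_1$ is available, and so is
$y_0\gets y_2$ if $m\ge2$. Let $w=dbfb$ and $w'=d(ef)^{m+1}$. If $1\in X$, then
$w$ performs the first operation, and for $m\ge2$ the word $w'$ performs the
second. If $1\notin X$ and $m=1$, then $w'$ performs the first. If $1\notin X$
and $m\ge2$, then $w$ exchanges $y_0$ and $y_m$, and $ww'$ performs
$y_0\gets y_1$. This exchange and the rotation generate all permutations of the
string, so $y_0\gets y_2$ is available too.

By rotating, we can therefore copy into any position from the next position, or
from the one after that. A constant string is obtained by copying one bit around
the cycle. For a non-constant target we may assume, after a rotation, that its
last two bits differ. Our starting string is non-constant, so it contains both
$01$ and $10$ cyclically. Rotate it so that $y_{m-1}y_m$ agrees with the target.
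Then, for $j=0,\dots,m-2$ in turn, copy the required bit into $y_{m-2}$ from
$y_{m-1}$ or $y_m$, and pass it down to $y_j$. This leaves the positions already
set untouched.
\end{proof}

\begin{lemma}[Generation]
\label{lem:gen}
Every allowed set is reachable from a set of type~0.
\end{lemma}
\begin{proof}
Let $S$ be allowed. Suppose first that $S$ has type 2, that $q$ is marked, and
that the head of $S$ lies in $B_i$. We use induction on $i$. Some power of $a$
moves the head to $s_i$, and another power undoes this move. So we may assume
that the head is $s_i$. For $i=1$, apply Lemma~\ref{lem:entry}, Part~2.

For $i>1$, form $T$ from $S$ as follows. Give $v_{s_h}$ the bit of $v_{s_{h+1}}$
for $h<k$, give $v_{x_h}$ the bit of $v_{x_{h+1}}$ for $h<\ell$, and leave
$v_{s_k}$ and $v_{x_\ell}$ unmarked. Since $s_1<x_1<s_i$, both $v_{s_1}$ and
$v_{x_1}$ are unmarked in $S$, and so $Tc=S$. In $T$ the state $v_{s_{i-1}}$ is
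marked, while each $v_j$ with $j<s_{i-1}$ has received its bit from an index
less than $s_i$. Hence $T$ has head $s_{i-1}$, and the induction hypothesis
applies to it.

Next let $S$ be headless, of type 2, with $q$ marked; then $\rho=0$. If there is
no block, apply Lemma~\ref{lem:entry}, Part~2. Otherwise $S=Tc$, where $T$ is
$S$ with $v_{s_k}$ marked, and $T$ has been treated already.

An allowed set of type 2 with $q$ unmarked is the image under $f$ of the same
set with $q$ marked. This completes type 2.

Finally, let $S$ have type 1. If $S$ is headless or its head is outside $X$, let
$T$ be $S$ with $u$ marked. Then $T$ is an allowed set of type 2, and $Tbb=S$.
Otherwise the head $j$ of $S$ is in $X\setminus Y$. For $j=1$, apply
Lemma~\ref{lem:entry}, Part~3. For $j\ge2$, let $T$ be $Sb$ with $u$ marked.
Then $T$ has type 2 and head $j-1\notin X$, so it is allowed, and $Tb=S$.
\end{proof}

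\begin{proof}[Proof of Theorem~\ref{thm:base}]
By Proposition~\ref{prop:small}, we need only consider $\cD_{n,\alpha}$. It is
strongly connected, because of the cycle
\[
p\xrightarrow{e}v_m\xrightarrow{e}\cdots\xrightarrow{e}v_1\xrightarrow{e}q
\xrightarrow{c}u\xrightarrow{b}p .
\]
The letter $a$ is a permutation, and $F\neq\emp$. Since $\{q,u\}b=\{q\}$ and
$\{q\}ef=\{v_1\}$, the orbit contains $\{v_1\}$ for each of the three choices of
$F$. By Lemmas~\ref{lem:zero} and~\ref{lem:gen}, it contains every allowed set,
including $\emp$.

It remains to count the forbidden sets in the orbit. If $\rho\in\{0,6\}$, then
$F$ is allowed, and there are none by Lemma~\ref{lem:closure}. If
$\rho\in\{3,5\}$, the sets $\{q\}$, $\{u\}$ and $\{q,u\}$ are forbidden. The
letters $d$ and $e$ send them to allowed sets, and the other letters act as
follows:
\[
\begin{array}{|c||c|c|c|c|}
\hline
 & a & b & c & f\\ \hline
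\{q\} & \{q\} & \{q\} & \emp & \emp\\ \hline
\{u\} & \{u\} & \emp & \{q,u\} & \{u\}\\ \hline
\{q,u\} & \{q,u\} & \{q\} & \{q,u\} & \{u\}\\ \hline
\end{array}
\]
By Lemma~\ref{lem:closure}, the orbit therefore has one forbidden set if
$\rho=5$, and three if $\rho=3$. In all four cases,
Proposition~\ref{prop:count} shows that the orbit misses exactly $4E+\rho=D$
sets.
\end{proof}

\section{The Range of the Number of Atoms}
\label{sec:range}

\subsection{Six Letters}

Corollary~\ref{cor:pad} preserves the difference between the numbers of atoms
and quotients, so we restate Theorem~\ref{thm:base} in terms of this difference.

\begin{corollary}
\label{cor:gap}
If $n\ge2$ and $1\le g\le2^n-n$, there is a minimal base DFA with $n_0\le n$
states whose language has $n_0+g$ atoms.
\end{corollary}
\begin{proof}
Let $n_0\ge2$ be least with $g\le2^{n_0}-n_0$. If $n_0=2$, then $n_0+g$ is $3$
or $4$. Otherwise $g>2^{n_0-1}-(n_0-1)$, that is, $n_0+g\ge2^{n_0-1}+2$. In both
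cases Theorem~\ref{thm:base} applies.
\end{proof}

\begin{theorem}
\label{thm:six}
Let $n,\alpha\ge2$. There is a regular language over six letters with $n$
quotients and $\alpha$ atoms if and only if $n\le2^\alpha$ and $\alpha\le2^n$.
\end{theorem}
\begin{proof}
Necessity was noted in Section~\ref{sec:prelim}. Reversal interchanges the two
numbers, so for sufficiency we may assume that $n\le\alpha$. If $n=\alpha$,
apply Corollary~\ref{cor:pad} to $\Sig^*$, which is recurrent and has one
quotient and one atom. If $n<\alpha$, take the language given by
Corollary~\ref{cor:gap} for $g=\alpha-n$, and apply Corollary~\ref{cor:pad} with
$t=n-n_0$.
\end{proof}

\begin{corollary}
For $n\ge2$, every integer $\alpha\ge2$ with $\log_2 n\le\alpha\le2^n$ is the
state complexity of $L^R$ for some language $L$ over six letters with state
complexity $n$.
\end{corollary}

\subsection{Two Letters}

We now encode the letters by a prefix code, as is customary, and keep an exact
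count of the atoms.

\begin{lemma}
\label{lem:code}
Suppose that a minimal base DFA has $n_0$ states and its language has $\alpha_0$
atoms. Then there is a recurrent language $H\subseteq\{0,1\}^*$ with $6n_0+1$
quotients and $6\alpha_0-5$ atoms, no word of which has the factor $0^6$.
\end{lemma}
\begin{proof}
Let the DFA be $\cD=(Q,\Sig,\delta,q_0,F)$. List its letters as
$\sigma_0,\dots,\sigma_5$ with $\sigma_5=a$, and obtain $H$ from its language by
replacing $\sigma_i$ with $0^i1$. A DFA for $H$ has a rejecting sink and the
states $(r,i)$, where $r\in Q$ and $0\le i\le5$. The letter $0$ takes $(r,i)$ to
$(r,i+1)$, or to the sink if $i=5$. The letter $1$ takes $(r,i)$ to
$(\delta(r,\sigma_i),0)$. The initial state is $(q_0,0)$, and the final set is
$F\times\{0\}$. All states are reachable, and the initial state lies on a cycle.

For $S$ in the orbit of $\cD$ and $0\le j\le5$, let
\[
[S,j]=\{(r,i)\mid i+j\le5,\ \delta(r,\sigma_{i+j})\in S\}.
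\]
Then $[S,j]0=[S,j+1]$ for $j<5$, $[S,5]0=\emp$, and $[S,j]1=[S\sigma_j,0]$.
Since $a$ is a permutation, the orbit of $\cD$ contains a set $S_0$ with
$S_0a=F$, and $F\times\{0\}=[S_0,5]$. It follows that the new orbit consists of
all the sets $[S,j]$, and that $F\times\{0\}$ lies on a cycle in it.

If $S\neq\emp$, the largest second coordinate in $[S,j]$ is $5-j$, and the
states with that coordinate form $Sa\times\{5-j\}$. Hence $[S,j]$ determines $S$
and $j$. The orbit of $\cD$ contains $\emp$, so the new orbit has
$6(\alpha_0-1)+1$ sets.

Every state of $\cD$ belongs to some set of its orbit, because $\cD$ is strongly
connected and $F\neq\emp$. So $(r,i)$ belongs to some set $[S,5-i]$, which
separates it from the sink and from all $(r',i')$ with $i'>i$. If $r\neq r'$,
some $S$ in the orbit of $\cD$ separates $\delta(r,a)$ from $\delta(r',a)$, and
then $[S,5-i]$ separates $(r,i)$ from $(r',i)$. Thus the DFA for $H$ is minimal,
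and $H$ is recurrent.
\end{proof}

The difference between the two numbers in Lemma~\ref{lem:code} is a multiple of
six. A finite change supplies the other residues.

\begin{theorem}
\label{thm:two}
If $1\le n\le\alpha\le2^{n/6-5}$, there is a regular language over two letters
with $n$ quotients and $\alpha$ atoms, and one with $\alpha$ quotients and $n$
atoms.
\end{theorem}
\begin{proof}
Write $\alpha-n=6(g-1)+j$, where $g\ge1$ and $0\le j\le5$, and let
$N=\lfloor(n-39)/6\rfloor$. The hypothesis forces $n\ge59$, so $N\ge2$. Since
$n\le6N+44$, we have $\alpha\le2^{N+7/3}<6\cdot2^N$. Since $n\ge6N+39$, it
follows that $g\le2^N-N$. Corollary~\ref{cor:gap} and Lemma~\ref{lem:code} now
give a language $H$ with $n_0\le N$ and $\alpha_0=n_0+g$.

Let $s=n-6n_0-5j-8$; then $s\ge6$. Put
\[
Z=\{000,001,100,110\},\qquad W=0^6Z^j0^s .
\]
The language $Z$ has two non-empty quotients by words of length one, and two by
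words of length two. For $Z^R$ these numbers are two and three. All words of $W$
have length $3j+s+6$. Counting by the length of the prefix, we find that $W$ has
$5j+s+7$ non-empty quotients, and $W^R$ has $6j+s+7$.

A non-empty quotient $x^{-1}W$ determines $|x|$. If $|x|<6$, then $x=0^{|x|}$,
and if $|x|\ge6$, then $x^{-1}H=\emp$. Either way $x^{-1}W$ determines
$x^{-1}H$. The same holds for $W^R$ and $H^R$, as $s\ge6$. By
Lemma~\ref{lem:finite}, the language $H\sd W$ has
\[
(6n_0+1)+(5j+s+7)=n
\]
quotients, and its reverse has
\[
(6\alpha_0-5)+(6j+s+7)=n+6(g-1)+j=\alpha .
\]
These two languages are as required.
\end{proof}

\section{Conclusions}
\label{sec:conc}

We determined all pairs $(n,\alpha)$ for which a language over six letters has
$n$ quotients and $\alpha$ atoms, and found that they are the same as over
unrestricted alphabets. Thus reversal has no magic numbers over a fixed
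alphabet. Over two letters we obtained an interval of exponential length without
magic numbers.

A unary language equals its reverse, and so has as many atoms as quotients.
Whether two, three, four or five letters give the whole range remains open.

\end{document}
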